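\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\newcommand\cro[1]{\langle #1\rangle}

\begin{document}
\title[Global well-posedness for BOZK]{Global well-posedness in the energy space for the Benjamin-Ono-Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy problem for
$$u_t-D_x^\alpha u_x+u_{xyy}=uu_x,\quad (t,x,y)\in\R^3,\quad 1\le\alpha<2,$$
is locally well-posed in $E^s=H^{\alpha s,2s}(\R^2)$ for $s>\max(\frac3{4\alpha}-\frac12,\frac1\alpha-\frac23)$. This gives global well-posedness in the energy space $E^{1/2}$ for all these $\alpha$, including the Benjamin-Ono-Zakharov-Kuznetsov case $\alpha=1$, and in $L^2$ for $\alpha>\frac32$. The flow is Lipschitz in a weaker norm, and we show that this fails for $s<\frac3{4\alpha}-\frac12$. The proof rests on a trilinear estimate of Loomis-Whitney type for the paradifferential flow, on time intervals that do not depend on the frequency.
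\end{abstract}
\maketitle

\section{Introduction}
This paper deals with real solutions of the dispersion generalized Benjamin-Ono-Zakharov-Kuznetsov equation
\begin{equation}\label{bozk}
u_t-D_x^\alpha u_x+u_{xyy}=uu_x,\quad (t,x,y)\in\R^3,
\end{equation}
where $D_x^\alpha$ has symbol $|\xi|^\alpha$. The family joins the Benjamin-Ono-Zakharov-Kuznetsov (BOZK) equation, $\alpha=1$, to the Zakharov-Kuznetsov (ZK) equation, $\alpha=2$. Smooth solutions conserve
$$\mathcal M(u)=\int_{\R^2}u^2,\qquad \mathcal H(u)=\int_{\R^2}\Big(|D_x^{\alpha/2}u|^2+u_y^2+\frac13u^3\Big).$$
These quantities correspond to $s=0$ and $s=\frac12$ in the scale
$$\|f\|_{E^s}=\|\cro{|\xi|^\alpha+\mu^2}^s\hat f(\xi,\mu)\|_{L^2(\R^2)}.$$
The equation is invariant under
\begin{equation}\label{scal}
u\mapsto\lambda u(\lambda^{1+1/\alpha}t,\lambda^{1/\alpha}x,\lambda^{1/2}y),
\end{equation}
and the critical index is $\frac1{2\alpha}-\frac34$.

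We first review what is known. Kinoshita \cite{K} solved ZK by a fixed point argument in $H^s=E^{s/2}$ for $s>-\frac14$. For $\alpha<2$ such an argument is excluded, because the flow map is not $C^2$ in any $E^s$ \cite{EP,RV}. Ribaud and Vento \cite{RV} used the short time Bourgain spaces of \cite{IKT} to obtain local well-posedness in $E^s$ for $s>\frac2\alpha-\frac34$, and hence global well-posedness in the energy space for $\alpha>\frac85$. To our knowledge this is still the best result in $E^s$ for $\alpha<2$. In isotropic spaces, and for $\alpha=1$, Cunha and Pastor \cite{CP} reached $H^s$ with $s>\frac{11}8$, and Nascimento \cite{N} recently reached $s>\frac{19}{16}$. In these two papers the dispersive terms have the opposite relative sign, a case that we do not treat.

To state our result we set
$$\sigma_\alpha=\frac3{4\alpha}-\frac12,\qquad s_\alpha=\max\Big(\sigma_\alpha,\frac43\sigma_\alpha\Big)=\begin{cases}\frac1\alpha-\frac23,&1\le\alpha\le\frac32,\\[2pt] \frac3{4\alpha}-\frac12,&\frac32\le\alpha<2,\end{cases}$$
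and we introduce the weak norm $\|f\|_Z=\|(\cro\xi^{1/2}+\cro\mu^{1/4})^{-1}\hat f\|_{L^2}$. Note that $s_\alpha>-\frac18$ and $E^{-1/8}\hookrightarrow Z$.

\begin{theorem}\label{main}
Let $1\le\alpha<2$, $s>s_\alpha$, and let $B$ be a ball of $E^s$ centered at $0$. There is $T_0>0$ such that the smooth solutions of \eqref{bozk} with data in $B\cap H^\infty$ exist on $[-T_0,T_0]$, and $u_0\mapsto u$ has a unique continuous extension
$$B\to C([-T_0,T_0];E^s).$$
For $s'>s$, this extension maps $B\cap E^{s'}$ continuously into $C([-T_0,T_0];E^{s'})$. Moreover, two solutions with data in $B$ satisfy
\begin{equation}\label{lip}
\sup_{|t|\le T_0}\|u(t)-u'(t)\|_Z\le C\|u_0-u_0'\|_Z.
\end{equation}
\end{theorem}

\begin{remark}
Uniqueness is understood among limits of smooth solutions. For $s\ge0$ these limits solve \eqref{bozk} in the sense of distributions. For BOZK the condition $s>\frac54$ of \cite{RV} becomes $s>\frac13$.
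\end{remark}

Let us describe the proof. We put the low frequencies of the solution in the linear part, as a potential, and we use Bourgain spaces built on the resulting flow. The mass of a solution of this flow moves along Lipschitz paths whose velocities stay close to the group velocity. This gives bilinear estimates on unit time intervals. It is a variant of the interaction Morawetz method of Planchon and Vega \cite{PV}, which Ifrim and Tataru \cite{IT2} applied to paradifferential flows. Estimating differences with half a negative derivative is an idea taken from \cite{IT1}.

Resonant interactions of free waves are handled by a nonlinear Loomis-Whitney inequality \cite{BCW,BHHT}, in the global form due to Duncan \cite{Du}. As in \cite{K}, one has to study the resonances at which transversality is lost; see \cite{KSS} for this type of inequality in a quasilinear problem. The main new step is to pass from free waves to paradifferential ones. We show that the part of a wave produced by the potential has a Fourier transform which is square integrable on suitable curves, and that degenerate resonances cause no loss for such functions. The time scales are then summed by a telescoping argument, as in the sewing lemma \cite{Gu}.

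Since $s_\alpha\le\frac13$, and $s_\alpha<0$ for $\alpha>\frac32$, the conservation laws apply.

\begin{corollary}\label{glob}
In Theorem \ref{main}, $T_0$ can be taken arbitrarily large if $1\le\alpha<2$ and $s\ge\frac12$, or if $\frac32<\alpha<2$ and $s\ge0$.
\end{corollary}

Our last result shows that Theorem \ref{main} is optimal, up to the endpoint, when $\alpha\ge\frac32$.

\begin{theorem}\label{ill}
Let $1\le\alpha<2$ and $s<\sigma_\alpha$. There is no ball $B$ of $E^s$ centered at $0$, together with constants $T_0,C>0$, such that the smooth solutions with data in $B\cap H^\infty$ exist on $[-T_0,T_0]$ and satisfy \eqref{lip}. The same holds if $Z$ is replaced by any $E^{s'}$.
\end{theorem}

In particular \eqref{lip} fails for $L^2$ data when $\alpha<\frac32$. For these $\alpha$ we leave open the range $\sigma_\alpha\le s\le\frac43\sigma_\alpha$, which is $\frac14\le s\le\frac13$ for BOZK. Theorem \ref{ill} does not exclude a merely continuous flow below $\sigma_\alpha$.

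Section \ref{sec-not} contains the notations and the function spaces. We study the resonant set in Section \ref{sec-res} and deduce convolution estimates in Section \ref{sec-l2}. The trilinear estimate for the paradifferential flow is proved in Section \ref{sec-tri} and applied to the equation in Section \ref{sec-nl}. Section \ref{sec-main} contains the proofs of Theorem \ref{main} and Corollary \ref{glob}, and the appendix that of Theorem \ref{ill}.

\section{Notations and function spaces}\label{sec-not}
\subsection{Notations}
We fix $\alpha\in[1,2)$ and set $\beta=\max(0,-\sigma_\alpha)\in[0,\frac18)$. We write $z=(x,y)$, $\zeta=(\xi,\mu)$, and $\|\cdot\|$ for the norm of $L^2(\R^2)$. Let $\chi$ be smooth, even, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. The dispersion relation and a smooth version of it are
$$\omega(\zeta)=\xi|\xi|^\alpha+\xi\mu^2,\qquad \omega^\flat(\zeta)=(1-\chi(\xi))\xi|\xi|^\alpha+\xi\mu^2.$$

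Sections \ref{sec-res} and \ref{sec-l2} produce constants $d,r_0,c_0,\kappa$ that depend only on $\alpha$. We take a large absolute constant $C_0$, and then $c>0$ small enough in terms of all these. A \emph{cell} is a rectangle
$$R_k=\{|\xi-\xi_k|\le cN_k,\ |\mu-\mu_k|\le cM_k\},$$
where $N_k=\max(1,|\xi_k|)$ and $M_k=\max(N_k^{\alpha/2},|\mu_k|)$. We cover the plane by a family of cells, symmetric about $0$, whose concentric dilates $4R_k$ have bounded overlap. There are $O(\log^2(2M))$ cells with $M_k\le M$. Let $P_k$ be the multipliers of a smooth partition of unity adapted to the $2R_k$, so that
$$\|f\|_{E^s}^2\sim\sum_kM_k^{4s}\|P_kf\|^2,\qquad \|f\|_Z^2\sim\sum_k\varrho_k^{-2}\|P_kf\|^2,\quad \varrho_k=N_k^{1/2}+M_k^{1/4}.$$
The symbol of $\tilde P_k$ is a fixed real even bump, rescaled so as to be supported in $4R_k$ and equal to $1$ on $3R_k$. Finally $\Pi_k$ has symbol $\chi(\frac\xi{cN_k})\chi(\frac\mu{cM_k})$ if $N_k\ge1/c$, and $\Pi_k=0$ otherwise.

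\subsection{Function spaces}
Let $\mathcal E\subset\R^2$ be a closed rectangle. A finite measure $\nu$ on the Lipschitz paths $\gamma:[0,1]\to\R^2$ with $-\dot\gamma\in\mathcal E$ a.e.\ \emph{dominates} $f(t,z)$ if
$$\int g(z)|f(t,z)|^2dz\le\int g(\gamma(t))\,d\nu(\gamma)\quad\text{for all $t$ and all Borel $g\ge0$}.$$
We denote the total mass by $|\nu|$, and we let $\|f\|_{\T(\mathcal E)}$ be the infimum of $|\nu|^{1/2}$ over these measures. The inequalities $|\sum f_j|^2\le(\sum a_j)\sum a_j^{-1}|f_j|^2$ and $|K*f|^2\le\|K\|_{L^1}|K|*|f|^2$ show that this quantity is countably subadditive, and that
$$\|K*f\|_{\T(\mathcal E)}\le\|K\|_{L^1(\R^2)}\|f\|_{\T(\mathcal E)}.$$

A \emph{potential} for the cell $k$ is a real $V\in C([0,1];L^\infty)$ with $|V|\le c^2M_k^2$, and with $V=0$ if $N_k<1/c$. It is \emph{admissible} if also
$$\|V\|_{\T(\mathcal E_k)}\le M_k^{2\beta},\qquad \mathcal E_k=C_0c\,\big([-M_k^2,M_k^2]\times[-N_kM_k,N_kM_k]\big).$$
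The operator
$$A_k^Vf=\tfrac12\tilde P_k\big(V\partial_x\tilde P_kf+\partial_x(V\tilde P_kf)\big)$$
is bounded and skew-adjoint. Thus $\phi_t=i\omega^\flat(D)\phi+A_k^V\phi$ defines a unitary flow $S(t)$ on the $L^2$ functions with spectrum in $4R_k$. We call its solutions \emph{waves}. For $0\le b\le1$ we set
$$\|u\|_{X_k^b[V]}^2=\inf\Big\{\sum_{n\in\Z}\cro n^{2b}\|f_n\|^2:\ u(t)=\sum_ne^{i\pi nt}S(t)f_n\text{ on }[0,1]\Big\}.$$
This norm is equivalent to the $H^b(0,1;L^2)$ norm of $S(t)^{-1}u(t)$.

From now on $\frac12<b\le\frac34$. Then $\sum\|f_n\|\lesssim\|u\|_{X_k^b[V]}$ for a nearly optimal expansion, so estimates for waves that are insensitive to the factors $e^{i\pi nt}$ extend to $X_k^b[V]$. Translating $u$ and $V$ preserves the norm, and so does conjugating $u$ and reflecting the cell.

\subsection{Properties of the function spaces}
\begin{lemma}\label{lin}
If $u$ and $F\in C([0,1];L^2)$ have spectrum in $4R_k$ and $u_t=i\omega(D)u+A_k^Vu+F$, then
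$$\|u\|_{X_k^b[V]}\lesssim\|u(0)\|+\sup\Big\{\Big|\int_0^1\!\!\int F\bar\varphi\Big|:\|\varphi\|_{X_k^{1-b}[V]}\le1\Big\}.$$
\end{lemma}
\begin{proof}
Suppose that $\omega=\omega^\flat$ on $4R_k$. For $n\ne0$ the cosine coefficients of $f=S^{-1}u$ are $-\frac1{\pi n}\int_0^1S^{-1}F\sin(\pi nt)\,dt$. We estimate them by duality, and we recover the mean of $f$ from $f(0)$ since $b>\frac12$. In the remaining case $V=0$. We argue in the same way with the group $e^{it\omega(D)}$, which defines equivalent norms because $\omega-\omega^\flat$ is bounded.
\end{proof}

\begin{lemma}\label{transp}
For every potential $V$ we have $\|u\|_{\T(\nabla\omega^\flat(\zeta_k)+\mathcal E_k)}\lesssim\|u\|_{X_k^b[V]}$.
\end{lemma}
\begin{proof}
It suffices to consider a nonzero wave $\phi$. We divide it by $e^{i(\zeta_k\cdot z+t\omega^\flat(\zeta_k))}$, pass to the frame moving with velocity $-\nabla\omega^\flat(\zeta_k)$, and rescale space so that $R_k$ becomes $[-1,1]^2$. The equation becomes $\phi_t=B(t)\phi$, where $B(t)$ is skew-adjoint. By Taylor's formula and the bound on $|V|$, its kernel satisfies
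$$|B(t,z',z'')|\le Cc^2N_kM_k^2\cro{z'-z''}^{-10},$$
where $C$ denotes absolute constants. Let $K(z)=\cro z^{-3}$ and $\rho=K*|\phi|^2$. The function $G(z',z'')=\operatorname{Re}(\bar\phi(z')B(t,z',z'')\phi(z''))$ is antisymmetric, so
$$\rho_t=\iint\big(K(z-z')-K(z-z'')\big)G\,dz'dz''=-\operatorname{div}j,$$
$$j=\iint\!\int_0^1(z'-z'')K(z-z'+\tau(z'-z''))\,G\,d\tau\,dz'dz''.$$
Since $K(z+z')+|\nabla K(z+z')|\le C\cro{z'}^3K(z)$, we have $|j|+|\nabla j|\le Cc^2N_kM_k^2\rho$ and $|\nabla\rho|\le C\rho$. Hence $j/\rho$ is a bounded Lipschitz field, and $\rho(t)dz$ is the image of $\rho(0)dz$ under its flow. Also $|\phi|^2\le C\rho$, because $\phi$ has bounded spectrum. The integral curves, weighted by $C\rho(0)dz$, therefore dominate $\phi$. In the original variables they satisfy $-\dot\gamma\in\nabla\omega^\flat(\zeta_k)+\mathcal E_k$.
\end{proof}

\section{The resonant set}\label{sec-res}
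In this section and the next we work with the rescaled symbols
$$\omega(\zeta)=\theta\xi|\xi|^\alpha+\xi\mu^2,\qquad v=\nabla\omega=(h,2\xi\mu),\qquad h=(\alpha+1)\theta|\xi|^\alpha+\mu^2.$$
On the space $\{\zeta_1+\zeta_2+\zeta_3=0\}$ we put $v_j=v(\zeta_j)$, $h_j=h(\zeta_j)$ and
$$\Omega=\omega(\zeta_1)+\omega(\zeta_2)+\omega(\zeta_3),\qquad D=\det(v_2-v_1,v_3-v_1).$$
An \emph{$i$-section} is a plane on which $\zeta_i$ is constant. On it the gradient of $\Omega$ is $\pm(v_j-v_l)$, where $\{i,j,l\}=\{1,2,3\}$. Let $\K_0$ be the compact set of $(\zeta_1,\zeta_2,\zeta_3,\theta)$ with $0\le\theta\le1$, $|\zeta_j|\le2$ and $\max h_j\ge\frac12$. Let $\K$ be the subset where $\max|\xi_j|\ge\frac12$.

For $\alpha>1$, $\Omega$ is $C^2$ and $D$ is $C^1$. For $\alpha=1$ they are polynomials once the signs of the $\xi_j$ are fixed, and near $\xi_j=0$ we treat the two sides separately.

\begin{lemma}\label{three}
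There is $d>0$ such that, on $\K_0$, no three of the four points $0,v_1,v_2,v_3$ lie in a disc of radius $d$.
\end{lemma}
\begin{proof}
By compactness it suffices to show that no three coincide. If two of the $h_j$ vanish, so does the third, which is excluded. Suppose that $v_1=v_2=v_3$. The common value of $\xi_j\mu_j$ is $0$, since $\sum\xi_j=\sum\xi_j^{-1}=0$ has no real solution. Then the $\zeta_j$ lie on one coordinate axis and have the same nonzero length, so their sum is not $0$.
\end{proof}

We call two of these points \emph{separated} if their distance is at least $d$. Each point is separated from at least two others. Hence the four points can be grouped in two separated pairs, and two of the $v_j$ are separated. If $|\zeta_1|$ is small, $v_2$ is close to $v_3$, so $v_1$ is separated from both.

\begin{lemma}\label{deg}
At a point of $\K$ where $\Omega=D=0$ and no $\zeta_j$ vanishes, the following hold.
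\begin{enumerate}
\item For some $i$, the Jacobian of $(\Omega,D)$ on the $i$-section is not zero.
\item For every $i$ there is $l$ such that $\det(v_i,v_l)\ne0$.
\item If $v_i=v_j$ and $\{i,j,l\}=\{1,2,3\}$, then $\Omega$ is smooth near the point and has a nondegenerate Hessian on the $l$-section.
\end{enumerate}
\end{lemma}
\begin{proof}
There is $n=(n_1,n_2)\ne0$ such that $n\cdot v_j$ does not depend on $j$. Suppose that $\theta=0$. No $\mu_j$ vanishes, since $\mu_1=0$ would give $\Omega=-\xi_1\mu_2^2\ne0$. From $0=\sum\mu_j\,n\cdot v_j=3n_1\mu_1\mu_2\mu_3+2n_2\Omega$ we get $n_1=0$. The $\xi_j\mu_j$ are then equal, hence zero, which contradicts $\max|\xi_j|\ge\frac12$. Thus $\theta>0$.

After a permutation, a change of sign and a dilation in $\xi$ (which changes $\theta$), we may assume $\xi_1\ge0$, $\xi_2>0$ and $\xi_1+\xi_2=1$. Then
\begin{align*}
-\Omega&=\theta g+q,\qquad g=1-\xi_1^{\alpha+1}-\xi_2^{\alpha+1},\qquad q=\xi_2\mu_1^2+2\mu_1\mu_2+\xi_1\mu_2^2,\\
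\tfrac12D&=(\theta p_1+\mu_3^2-\mu_1^2)(\mu_1+\xi_1\mu_2)-(\theta p_2+\mu_3^2-\mu_2^2)(\xi_2\mu_1+\mu_2),
\end{align*}
with $p_j=(\alpha+1)(1-\xi_j^\alpha)$. If $\xi_1>0$ then $q<0$, and if $\xi_1=0$ then $\mu_1=-2\mu_2$. In both cases $\mu_1\mu_2<0$. It follows that $\det(\zeta_1,\zeta_2)\ne0$ and $\det(v_1,v_2)\ne0$. Since $v_3\ne0$, this proves (2).

We claim that
\begin{equation}\label{indep}
\det\frac{\partial(\Omega,D)}{\partial(\mu_1,\mu_2)}\ne0.
\end{equation}
If $\xi_1=0$, then $\Omega$ vanishes simply on the line $\mu_1=-2\mu_2$. On this line $D=2\mu_1((\alpha+1)\theta-3\mu_2^2)$, which proves the claim. If $\xi_1>0$, replace $\theta$ by $-q/g$ in $\frac12D$. This changes $\frac12D$ by a multiple of $\Omega$ and gives a cubic form $\mathcal C(\mu_1,\mu_2)$. The numbers $e_j=p_j/g$ satisfy $\xi_1e_1+\xi_2e_2=\alpha+1$ and $e_j>p_j/(1-\xi_j^{\alpha+1})\ge\alpha$. Therefore
\begin{align*}
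\mathcal C(1,0)&=-\xi_2\big((1+\xi_1)e_1-\alpha\big)<0,\\
\mathcal C(1,-1)&=\xi_2(e_1-1)+\xi_1(e_2-1)>0,\\
\mathcal C(0,-1)&=-\xi_1\big((1+\xi_2)e_2-\alpha\big)<0,
\end{align*}
and $\mathcal C(-1,0)>0$. So $\mathcal C$ has three distinct real linear factors. At our point its gradient is not zero and its radial derivative is zero. The radial derivative of $\Omega$ in $(\mu_1,\mu_2)$ is $2\theta g\ne0$, and \eqref{indep} follows.

The plane $\mathcal P=\{(t_1n,t_2n,t_3n):\sum t_j=0\}$ lies in $\ker d\Omega$. By quasi-homogeneity the vector $X=(\xi_j/\alpha,\mu_j/2)_j$ lies in $\ker d\Omega\cap\ker dD$, and $X\notin\mathcal P$ since $\det(\zeta_1,\zeta_2)\ne0$. Thus $\ker d\Omega=\mathcal P\oplus\R X$, and $dD\ne0$ on $\mathcal P$ by \eqref{indep}. By Lemma \ref{three}, $d\Omega\ne0$ on at least two sections. Its kernels on these sections are two lines that span $\mathcal P$, so $dD\ne0$ on one of them. This proves (1).

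If $\xi_1=0$, the second components of the $v_j$ are distinct. For (3) we may thus assume $v_2=v_3$ and $x:=\xi_2\in(0,1)$. Then $-\zeta_3=(1,x\mu_2)$ and $\mu_2^2=(\alpha+1)\theta\frac{1-x^\alpha}{1-x^2}$. The Hessian $\nabla^2\omega(\zeta_2)-\nabla^2\omega(-\zeta_3)$ has determinant
$$\frac{2(\alpha+1)\theta(1-x)}{1+x}\Big((\alpha-2)(1-x^\alpha)+\alpha(x-x^{\alpha-1})\Big),$$
which is negative.
\end{proof}

We now consider a small frequency $\zeta_1$. Write $\zeta_2=\zeta$, where $|\xi|\sim h(\zeta)\sim1$, and assume $\xi>0$ by symmetry. We have $\Omega=-\zeta_1\cdot v(\zeta)+O(|\zeta_1|^2)$. Hence $|\Omega|\ll|\zeta_1|$ forces
$$\zeta_1=\rho e,\qquad e=(\tau,1),\qquad \tau\text{ close to }\tau_0=-2\xi\mu/h.$$
The functions $\tilde\Omega=-\Omega/\rho$ and $\tilde D=D/\rho$ are $C^1$ in $(\rho,\tau,\zeta,\theta)$ up to $\rho=0$, from each side, as long as $\tau\ne0$. With $v$ and the derivatives of $\omega$ taken at $\zeta$,
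\begin{equation}\label{expand}
\begin{split}
\tilde\Omega&=e\cdot v+\tfrac\rho2\partial_e^2\omega-\theta\tau|\tau\rho|^\alpha+O(\rho^2),\\
\tilde D&=\det\big(v-v(\rho e),\ \partial_ev+\tfrac\rho2\partial_e^2v\big)+O(\rho^2).
\end{split}
\end{equation}
At $\tau=\tau_0$ we have $\det(v,w)=h\,e\cdot w$ for every $w$. So, at $(\rho,\tau)=(0,\tau_0)$ and with $p=(\alpha+1)\theta\xi^\alpha$,
\begin{equation}\label{infl}
\tilde D=h\,\partial_e^2\omega=\frac{2\xi}h\big(p^2+2(\alpha-1)p\mu^2-3\mu^4\big).
\end{equation}
We call $(\pm\zeta,\theta)$ an \emph{inflection point} when \eqref{infl} vanishes.

\begin{lemma}\label{lowhigh}
At an inflection point, $\tau_0\ne0$ and $\det\nabla^2\omega\ne0$. Moreover the Jacobians of $(\tilde\Omega,\tilde D)$ with respect to $\zeta$, and with respect to $(\tau,\rho)$, are not zero at $(\rho,\tau)=(0^\pm,\tau_0)$.
\end{lemma}
\begin{proof}
Since $h=p+\mu^2>0$, both $p$ and $\mu$ are nonzero, and so is $\tau_0$. We have $\det\nabla^2\omega=2\alpha p-4\mu^2$. If this vanished, the bracket in \eqref{infl} would equal $(2/\alpha-1)^2\mu^4\ne0$. Note also that $\partial_e^3\omega=\tau_0(6+\tau_0^2\partial_\xi^3\omega)\ne0$.

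The vector $\nabla_\zeta\tilde\Omega=\partial_ev$ is nonzero and orthogonal to $e$, while $e\cdot\nabla_\zeta\tilde D=h\,\partial_e^3\omega\ne0$. This settles the first Jacobian. If $\alpha>1$, \eqref{expand} shows that the second one equals $\frac12h^2\partial_e^3\omega$. If $\alpha=1$, write $\partial_ev=B(1,-\tau_0)$ with $B=2\theta\tau_0+2\mu$. Then
$$\partial_\tau\tilde\Omega=h,\quad\partial_\rho\tilde\Omega=\mp\theta\tau_0|\tau_0|,\quad\partial_\tau\tilde D=hB,\quad\partial_\rho\tilde D=3h\tau_0\pm2\theta\tau_0|\tau_0|B.$$
The Jacobian is $3h\tau_0(h\pm\theta|\tau_0|B)$. It is not zero, because $\theta\tau_0=-\mu p/h$ gives $|\theta\tau_0B|=2\mu^2\frac ph(1-\frac ph)<h$.
\end{proof}

\section{$L^2$ trilinear estimates}\label{sec-l2}
Let $T$ be large. We write $A\lessapprox B$ if $A\le C_\eps T^\eps B$ for every $\eps>0$. The functions $f_j=f_j(\zeta_j)$ are nonnegative, and integrals are taken with respect to $d\zeta_1d\zeta_2$.

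We use the polynomial case of the main theorem of \cite{Du}, which is based on the work of Zhang \cite{Zh} and Zorin-Kranich \cite{ZK}. Let $B_j:\R^n\to\R^{n_j}$ be polynomial maps, and let $p_j\in(0,1]$ satisfy $\sum p_jn_j=n$. Then, for $g_j\ge0$,
\begin{equation}\label{duncan}
\int_{\R^n}\prod_jg_j(B_j(X))^{p_j}\frac{dX}{\mathrm{BL}(X)}\le C\prod_j\Big(\int g_j\Big)^{p_j}.
\end{equation}
Here $C$ depends only on the dimensions, the exponents and the degrees. The weight $\mathrm{BL}(X)\in(0,\infty]$ is the best constant in the unweighted inequality for the linear maps $dB_j(X)$.

\begin{lemma}\label{LW}
For $L,\delta\ge T^{-2}$, $0\le\theta\le1$ and $\lambda\in\R$,
$$\int_{|\zeta_j|\le3,\ |\Omega-\lambda|\le L,\ |D|\ge\delta}f_1f_2f_3\lessapprox L\delta^{-1/2}\prod_j\|f_j\|.$$
\end{lemma}
\begin{proof}
We can cut $[-3,3]$ into $O(T^\eps\log T)$ intervals on each of which $\xi|\xi|^\alpha$ is within $O(T^{-3})$, in $C^1$, of a polynomial of degree $O_\eps(1)$. Indeed, we use $0$ for $|\xi|\le T^{-3}$, and Taylor polynomials on intervals of relative length $T^{-\eps}$ elsewhere. So we may replace each $\omega(\zeta_j)$ by a polynomial, at the cost of doubling $L$ and halving $\delta$.

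We apply \eqref{duncan} on $\R^4$ to the maps $\zeta_1,\zeta_2,\zeta_3,\Omega$, with exponents $\frac12,\frac12,\frac12,1$ and functions $f_1^2,f_2^2,f_3^2,1_{[\lambda-2L,\lambda+2L]}$. It remains to see that $\mathrm{BL}=C|D|^{-1/2}$ when $D\ne0$. We have $d\Omega=(v_2-v_1)\cdot d\zeta_2+(v_3-v_1)\cdot d\zeta_3$. A common linear change of the $\zeta_j$ turns this form into $d\xi_2+d\mu_3$ and produces the factor $|D|^{-1/2}$. On a hyperplane where $\xi_2+\mu_3$ is constant, the fibers of $\zeta_1,\zeta_2,\zeta_3$ have independent directions. So $C$ is finite by the classical Loomis-Whitney inequality.
\end{proof}

Let $T^{-1/2}\le r\le8$. Let $(\zeta_1^0,\zeta_2^0,\zeta_3^0,\theta)\in\K$ satisfy $\frac r4\le|\zeta_1^0|\le r$ and $|\zeta_2^0|,|\zeta_3^0|\ge\frac14$. We consider the region
$$\D=\{r/4\le|\zeta_1|\le r,\ |\zeta_1-\zeta_1^0|\le c_0,\ |\zeta_2-\zeta_2^0|\le c_0\}.$$
When $r\le r_0$ we also allow the extra constraint $|\xi_1|\le c_0r$, and we then call $\D$ \emph{thin}. We call $\D$ \emph{critical} if it is not thin, $r\le r_0$, and $(\zeta_2^0,\theta)$ belongs to a fixed small neighborhood $\mathcal U$ of the inflection points. We set
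$$\Lambda=\kappa r^2\ \text{ if $\D$ is critical},\qquad\Lambda=\kappa r\ \text{ otherwise}.$$
Finally, $\|f\|_*$ is the supremum of $\|f\|_{L^2(\Gamma)}$ over two kinds of curves. The first are the horizontal lines. The second are the $C^{1,1}$ arcs in $\{|\zeta|\le3\}$, of length at most $1$ and with unit speed, such that $|\Gamma''|\le\kappa^{-1}$ and $|v(\Gamma)\cdot\Gamma'|\ge\kappa$.

\begin{proposition}\label{conv}
One can choose $\mathcal U,r_0,c_0,\kappa$ so that, for $0<\ell\le T$ and $|\lambda|\le\Lambda$,
$$\I(f_1,f_2,f_3)=\int_\D\frac\ell{1+\ell|\Omega-\lambda|}f_1f_2f_3$$
satisfies
\begin{align}
\I&\lesssim(\ell r)^{1/2}\|f_1\|\|f_2\|\|f_3\|,\label{c0}\\
\I&\lessapprox r^{-1/2}\cro\ell^{1/4}\|f_1\|\|f_2\|\|f_3\|,\label{c1}\\
\I&\lessapprox r^{-1/2}\|f_i\|_*\|f_j\|\|f_l\|,\qquad\{i,j,l\}=\{1,2,3\}.\label{c2}
\end{align}
If $\D$ is thin, \eqref{c1} holds without the factor $\cro\ell^{1/4}$.
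\end{proposition}
\begin{proof}
By the Cauchy-Schwarz inequality, for every kernel $K\ge0$ and every $i$,
\begin{equation}\label{CS}
\int Kf_1f_2f_3\le\sup_{i\text{-sections }\Sigma}\|K\|_{L^2(\Sigma)}\prod_j\|f_j\|.
\end{equation}
Choose $i$ such that the other two velocities are separated, with $i=3$ if $r\le r_0$. The $i$-sections of $\D\cap\{|\Omega-\lambda|\le L\}$ then have area $O(rL)$. This gives \eqref{c0}. It also bounds the contribution of $|\Omega-\lambda|\ge\Lambda$, and the whole of $\I$ if $\ell\le1/\Lambda$, by $(r/\Lambda)^{1/2}\prod\|f_j\|\lesssim r^{-1/2}\prod\|f_j\|$. A bound of this form suffices for all our claims, since $\|f\|_{L^2(|\zeta|\le3)}\lesssim\|f\|_*$.

At the cost of a factor $\log T$ it now suffices to estimate
$$\I_S=\ell\int_Sf_1f_2f_3,\qquad S=\D\cap\{|\Omega-\lambda'|\le L\},$$
where $L=1/\ell\le\Lambda$ and $|\lambda'|\le2\Lambda$. The arguments below are local, and compactness makes the constants uniform. We choose $\mathcal U$ in Case 1 and $r_0$ in Case 2, and we decrease $c_0$ and $\kappa$ as needed.

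\smallskip\noindent\textit{Case 1: $\D$ is critical.} We fix the sign of $\rho=\mu_1$. By Lemma \ref{lowhigh}, the map $(\tilde\Omega,\tilde D)$ is bi-Lipschitz in $\zeta_2$ for fixed $\zeta_1$, and in $(\tau,\rho)$ for fixed $\zeta_2$. In particular the $1$-sections of $S\cap\{|D|\le r\delta\}$ have area $O(L\delta/r)$. By \eqref{CS} and Lemma \ref{LW},
$$\I_S\lessapprox\big((\ell\delta/r)^{1/2}+(r\delta)^{-1/2}\big)\prod\|f_j\|.$$
The choice $\delta=\ell^{-1/2}$ gives \eqref{c1}.

For \eqref{c2}, let $\delta=2^nL/r\lesssim1$. Let $S_\delta$ be the part of $S$ where $r\delta/2\le|D|\le r\delta$ if $n\ge1$, and where $|D|\le L$ if $n=0$. Then
\begin{equation}\label{Sdelta}
\I_{S_\delta}\lessapprox(r\delta)^{-1/2}\prod\|f_j\|.
\end{equation}
For $n\ge1$ this is Lemma \ref{LW}. For $n=0$, \eqref{CS} gives the constant $r^{-1}\le L^{-1/2}$.

At two points of $S_\delta$ the values of $\tilde D$ differ by $O(\delta)$. Since $|\lambda'|\le2\kappa r^2$, the values of $\tilde\Omega$ differ by $O(\delta+\kappa|\rho-\rho'|)$. So, for small $\kappa$, two points of $S_\delta$ with the same $\zeta_1$ or the same $\zeta_2$ are at distance $O(\delta)$. By symmetry this also holds for $\zeta_3$. Now cut $S_\delta$ into pieces on which $\mu_i$ lies in an interval of length $\delta$. The projections of these pieces on $\zeta_j$ have bounded overlap, and so do their projections on $\zeta_l$. On each piece $f_i$ has $L^2$ norm at most $\delta^{1/2}\|f_i\|_*$. We apply \eqref{Sdelta} to each piece and sum by the Cauchy-Schwarz inequality. As there are $O(\log T)$ values of $\delta$, we obtain \eqref{c2}.

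\smallskip\noindent\textit{Case 2: $r\le r_0$ and $\D$ is not critical.} If $(\zeta_2^0,\theta)\in\mathcal U$, then $\D$ is thin, and $S$ is empty because $\tau_0\ne0$. Otherwise \eqref{infl} gives $|D|\gtrsim r$ on $S$, and Lemma \ref{LW} gives $\I_S\lessapprox r^{-1/2}\prod\|f_j\|$.

\smallskip\noindent\textit{Case 3: $r>r_0$.} We may assume that $\D$ lies in a small neighborhood of a point of $\K$ where no $\zeta_j$ vanishes. If $\Omega\ne0$ at this point, $S$ is empty. If $D\ne0$, Lemma \ref{LW} applies with $\delta\sim1$. Suppose that $\Omega=D=0$. By Lemma \ref{deg}(1), for some $i$ the $i$-sections of $S\cap\{|D|\le\delta\}$ have area $O(L\delta)$, and \eqref{c1} follows as in Case 1.

For \eqref{c2}, Lemma \ref{deg}(2) allows us to assume $\det(v_i,v_l)\ne0$. We write
$$\I_S^2\le\Big(\ell\int_Sf_i^2f_j^2\Big)\Big(\ell\int_Sf_l^2\Big).$$
For fixed $\zeta_j$, the level curves of $\Omega$ in the $\zeta_i$ plane are normal to $v_i-v_l$. Their tangents are therefore not orthogonal to $v_i$, and they are among the arcs that define $\|\cdot\|_*$. By the coarea formula the first factor is $\lesssim\|f_i\|_*^2\|f_j\|^2$. The $l$-sections of $S$ have area $O(L\log T)$. This is clear if $v_i\ne v_j$ at our point, and otherwise it follows from Lemma \ref{deg}(3) and the Morse lemma with parameters. So the second factor is $\lessapprox\|f_l\|^2$.
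\end{proof}

\section{Trilinear estimates for the paradifferential flow}\label{sec-tri}
Given three cells with parameters $(N_j,M_j)$, $j=1,2,3$, we set
$$N=\max N_j,\quad M=\max M_j,\quad\theta=N^\alpha/M^2\le1,\quad T=NM^2,$$
and $[\zeta]=|(\xi/N,\mu/M)|$. Let $\Delta_{1/N}$ have symbol $\chi(N[\zeta])$. For $r=2^n/N$ with $n\ge1$, let $\Delta_r$ have symbol $\chi([\zeta]/r)-\chi(2[\zeta]/r)$. On the three dilated cells, $\sum_{r\le8}\Delta_r=1$.

\begin{proposition}\label{tri}
Assume that the center of the first cell has the smallest value of $[\,\cdot\,]$. Let $V_j$ be admissible potentials, and let $\|u_j\|_{X^b_j[V_j]}\le1$. Then
\begin{equation}\label{tri0}
N\Big|\int_0^1\!\!\int(\Delta_ru_1)u_2u_3\Big|\lessapprox r^{-1/2}\theta^{1/4}N^{\alpha s_\alpha}.
\end{equation}
If moreover $r\le r_0$ and $N_1\le c_0rN/4$, then
\begin{equation}\label{tri1}
N\Big|\int_0^1\!\!\int(\Delta_ru_1)u_2u_3\Big|\lessapprox r^{-1/2}\theta^{1/4}N^{\alpha\sigma_\alpha}M^{-1/48}.
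\end{equation}
\end{proposition}
\begin{proof}
By Bernstein's inequality we may assume that $M$ is large.

\smallskip\noindent\textit{Step 1: rescaling.} We use the variables $(Tt,Nx,My)$, we keep the $L^2$ norms of the $u_j$ unchanged, and we divide the potentials by $M^2$. Time now runs over $[0,T]$, and $\omega$ becomes the symbol of Section \ref{sec-res}. We have $\omega^\flat-\omega=O(T^{-1})$ and $\nabla(\omega^\flat-\omega)=O(M^{-2})$. The derivatives of $\omega^\flat$ of order at most two in each variable are locally bounded, uniformly in $N$ and $M$.

The left-hand side of \eqref{tri0} equals $N^{1/2}M^{-3/2}|\J|$, where $\J$ is the rescaled integral. The rescaled potentials are dominated by measures with speeds $O(c)$ and total mass $O(\theta a^2)$, where
$$a=\theta^{-1/2}N^{1/2}M^{2\beta-3/2}.$$
We have
$$N^{1/2}M^{-3/2}T^{1/4}=\theta^{1/2}N^{\alpha\sigma_\alpha},\qquad T^{1/4}a=\theta^{-\beta}N^{\alpha(\sigma_\alpha+\beta)}\in[1,T^{1/8}],$$
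and $s_\alpha=\sigma_\alpha+\frac13(\sigma_\alpha+\beta)$. Hence \eqref{tri0} and \eqref{tri1} follow respectively from
\begin{equation}\label{goal}
|\J|\lessapprox r^{-1/2}(Ta)^{1/3},\qquad|\J|\lessapprox r^{-1/2}T^{23/96}.
\end{equation}
The second bound is stronger than the first, since $(Ta)^{1/3}\ge T^{1/4}$.

We fix a triple $(\zeta_j^0)$ with sum $0$ in the spectra of the three factors; if there is none, $\J=0$. It defines a point of $\K_0$ with $|\zeta_2^0|,|\zeta_3^0|\ge\frac14$. Let $v_j=v(\zeta_j^0)$. By Lemma \ref{transp}, $u_j$ is dominated by a measure of mass $O(1)$ on paths with $-\dot\gamma=v_j+O(c)$. The potentials correspond to the velocity $0$.

\smallskip\noindent\textit{Step 2: bilinear estimates.} Let $W(z)=(i+x)(i+y)$ and $w=|W|^{-2}$. Suppose that $\nu,\nu'$ correspond to separated velocities. Then one component of $\dot\gamma-\dot\gamma'$ keeps its sign and has size $\gtrsim1$. So for every $R>0$,
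\begin{equation}\label{mor}
\int_0^T\!\!\iint w\Big(\frac{\gamma(t)-\gamma'(t)}R\Big)d\nu\,d\nu'\,dt\lesssim R\,|\nu||\nu'|.
\end{equation}
Let $\nu$ dominate $f$ and $\nu'$ dominate $g$, and let $f$ have bounded spectrum. Then $|f|^2\lesssim w*|f|^2$ and $|\Delta_rf|^2\lesssim r^2w(r\,\cdot)*|f|^2$. Thus
\begin{equation}\label{bil}
\|fg\|_{L^2_{tz}}^2\lesssim|\nu||\nu'|,\qquad\|(\Delta_rf)g\|_{L^2_{tz}}^2\lesssim r|\nu||\nu'|.
\end{equation}
Applying this to a separated pair of factors, which is $(1,2)$ when $r\le r_0$, we get
\begin{equation}\label{crude}
|\J|\lesssim(Tr)^{1/2}.
\end{equation}
If $r\le16/N$, this bounds the left-hand side of \eqref{tri0} by $Cr^{-1/2}M^{-1/2}=Cr^{-1/2}\theta^{1/4}N^{-\alpha/4}$, which suffices.

From now on $r>16/N$; this is automatic in the case of \eqref{tri1}. Then $N>2$, $r\ge T^{-1/2}$, and our point lies in $\K$. Let $\D$ be the associated region, taken thin in the case of \eqref{tri1}.

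\smallskip\noindent\textit{Step 3: $L^4$ estimates.} Suppose that $v_j$ is separated from $0$, so that $M_j\sim M$. For $f$ with spectrum in the $j$-th dilated cell and $|I|\ge1$, we claim that
\begin{equation}\label{stri}
\|e^{it\omega^\flat(D)}f\|_{L^4(I\times\R^2)}^2\lesssim|I|^{1/12}\|f\|^2.
\end{equation}
If $N_j^\alpha\ll M_j^2$, rescale the cell by its own parameters. The Hessian of the phase is then nondegenerate. Stationary phase gives the decay $|t|^{-1}$, and hence the usual $L^4$ Strichartz estimate. In the original variables its constant is $M_j^{-1/4}$, which is \eqref{stri} without $|I|^{1/12}$. By Lemma \ref{lowhigh} the same argument applies if $\D$ is critical and $j=2,3$. If $N_j^\alpha\sim M_j^2$, then \eqref{stri} follows by H\"older's inequality from \cite[Proposition 3.2]{RV}. In the original variables that estimate reads
$$\|e^{it\omega(D)}f\|_{L^{24/5}_tL^4_z}\lesssim N^{-\frac1{12}(\alpha-\frac12)}\|f\|\quad\text{if $|\xi|\sim N$ on the spectrum of $f$}.$$

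Now let $\phi$ be a normalized wave for this cell. By \eqref{bil},
$$\|A_j^{V_j}\phi\|_{L^1_tL^2_z}\lesssim J:=T^{1/2}a\in[T^{1/4},T^{3/8}].$$
Cut $[0,T]$ into $O(J)$ intervals of length at most $T/J$, on each of which this norm is at most $1$. Duhamel's formula and \eqref{stri} give $\|\phi\|_{L^4}^4\lesssim J(T/J)^{1/6}$. Hence
\begin{equation}\label{l4}
\|u_j\|_{L^4_{tz}}^2\lesssim T^{23/96},\qquad\text{and}\quad\|u_j\|_{L^4_{tz}}^2\lesssim J^{1/2}\ \text{ if $\D$ is critical}.
\end{equation}

\smallskip\noindent\textit{Step 4: large modulations.} Each $u_j$ is a sum of waves multiplied by $e^{i\pi nt/T}$. The part with $\pi|n|/T>\Lambda/3$ has $L^2_{tz}$ norm $O(\Lambda^{-1/2})$. Suppose that one factor of $\J$ is such a part.

If the other two velocities are separated, \eqref{bil} gives the bound $(r/\Lambda)^{1/2}\lesssim r^{-1/2}$. If they are not, both are separated from $0$, and \eqref{l4} applies. When $\D$ is not critical we obtain $r^{-1/2}T^{23/96}$. When $\D$ is critical we obtain $r^{-1}J^{1/2}$, and we combine this with \eqref{crude}:
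$$(r^{-1}J^{1/2})^{2/3}(Tr)^{1/6}=r^{-1/2}(Ta)^{1/3}.$$

It remains to prove \eqref{goal} for
$$\J=\int_0^T\!\!\int e^{it(\Omega^\flat-\lambda)}m\prod_j\hat f_j(t,\zeta_j)\,d\zeta_1d\zeta_2\,dt,\qquad f_j(t)=e^{-it\omega^\flat(D)}\phi_j(t).$$
Here the $\phi_j$ are normalized waves, $|\lambda|\le\Lambda$ and $\Omega^\flat=\sum\omega^\flat(\zeta_j)$. The function $m$ is the symbol of $\Delta_r$ times cutoffs equal to $1$ on the spectra. It is supported in $\D$, and its derivatives of order $n$ are $O(r^{-n})$.

\smallskip\noindent\textit{Step 5: telescoping.} Let $I=[t_I,t_I+\ell]$ be a dyadic subinterval of $[0,T]$. Let $\J_I(g_1,g_2,g_3)$ be the above integral over $I$, with $f_j(t)$ replaced by a fixed $g_j$. Put
$$\Sigma_\ell=\sum_{|I|=\ell}\J_I(f_1(t_I),f_2(t_I),f_3(t_I)).$$
The $f_j$ are continuous in $L^2$, so $\Sigma_\ell\to\J$ as $\ell\to0$. Thus, for any dyadic length $\ell_0\in[1/r,T]$,
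\begin{equation}\label{tele}
\J=\Sigma_{\ell_0}+\sum_{\ell<\ell_0}(\Sigma_\ell-\Sigma_{2\ell}).
\end{equation}
The difference $\Sigma_\ell-\Sigma_{2\ell}$ is a sum over the right halves $I$ of the intervals of length $2\ell$, and over $i=1,2,3$, of terms $\J_I(g_1,g_2,g_3)$. In such a term $g_j=f_j(t_j)$ with $t_j\in\{t_I-\ell,t_I\}$ for $j\ne i$, and
$$g_i=\int_{t_I-\ell}^{t_I}e^{-it\omega(D)}A_i^{V_i}\phi_i\,dt.$$
We used that $\omega^\flat=\omega$ on the cell when $V_i\ne0$. Moreover $A_i^{V_i}\phi_i$ is a sum of two terms $\frac{N_i}NP'(V_i\psi)$, with $\psi=P''\phi_i$ and with $P',P''$ smooth multipliers adapted to $4R_i$. We treat one of them. Since $M_i\ge N_i^{\alpha/2}$,
\begin{equation}\label{coupl}
\frac{N_i}N\cdot\frac M{M_i}\le\theta^{-1/2}.
\end{equation}

\smallskip\noindent\textit{Step 6: localization in space.} Let
$$R=\max(\ell,R_*),\qquad R_*=\max(1/r,N/N_i,M/M_i).$$
Tile the plane by squares $q$ with side $R$ and center $z_q$. Let $\nu_0$ dominate $V_i$, let $\nu_i$ dominate $\psi$, and let $\nu_j$ dominate $\phi_j$ for $j\ne i$. For $0\le j\le3$ set
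$$\m_j=\m_j(I,q)=\int w\Big(\frac{\gamma(t_I)-z_q}R\Big)d\nu_j.$$
Speeds are bounded, so moving $t_I$ by $O(\ell)$ changes $\m_j$ by a bounded factor. Also $\sum_qw(\frac{z-z_q}R)w(\frac{z'-z_q}R)\lesssim w(\frac{z-z'}R)$. Therefore, by \eqref{mor},
\begin{equation}\label{sums}
\sum_{I,q}\m_j\lesssim\frac T\ell|\nu_j|,\qquad\sum_{I,q}\m_j\m_l\lesssim\frac R\ell|\nu_j||\nu_l|\quad\text{for separated pairs}.
\end{equation}

We write $\psi=\sum_q1_q\psi$, and for each $(I,q)$ we translate so that $t_I=0$ and $z_q=0$. For $j\ne i$ we write $\phi_j(t_j)=W(\cdot/R)F_j$, so that $\|F_j\|^2\lesssim\m_j$. On the Fourier side $W(\cdot/R)$ is a differential operator. We integrate it by parts in the two variables $\zeta_j$, $j\ne i$.

In total there are at most two derivatives in $\xi$ and two in $\mu$, each with a factor $R^{-1}$. On $m$ and on the symbol of $P'$ they give bounded functions. On $\widehat{V_i1_q\psi}$ they multiply $1_q\psi$ by bounded functions of $z$. On the exponentials they give polynomials in the time variables divided by $R$, whose coefficients are bounded functions of the frequencies. Finally, since $\Omega^\flat-\Omega=O(1/\ell)$,
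$$\Big|\int_0^\ell(t/R)^ne^{it(\Omega^\flat-\lambda)}dt\Big|\lesssim\frac\ell{1+\ell|\Omega-\lambda|}.$$
So the contribution of $(I,q)$ is bounded by $O(1)$ terms $\I(|\hat F_1|,|\hat F_2|,|\hat F_3|)$, where
$$\hat F_i=\frac{N_i}N1_{4R_i}\int_{-\ell}^0e^{-it\omega}\,\widehat{V_i\psi_q}(t)\,dt,\qquad|\psi_q|\lesssim1_q|\psi|.$$

\smallskip\noindent\textit{Step 7: estimates for $F_i$.} We claim that
\begin{equation}\label{Fi}
\|F_i\|\lesssim\frac{N_i}N\ell\,(\m_0\m_i)^{1/2},\qquad\|\hat F_i\|_*\lessapprox\theta^{-1/2}\ell^{1/2}(\m_0\m_i)^{1/2}.
\end{equation}
The first bound follows from $\|V_i\psi_q(t)\|_{L^1}\lesssim(\m_0\m_i)^{1/2}$. For the second, let $\Gamma$ be a horizontal segment in $4R_i$, or one of the arcs that define $\|\cdot\|_*$. For $g$ normalized in $L^2(\Gamma)$ put
$$Eg(t,z)=\int_\Gamma e^{i(t\omega(\zeta)+z\cdot\zeta)}g(\zeta)\,|d\zeta|.$$
Let $\gamma$ be one of the paths that carry $\nu_0$. The operator $g\mapsto Eg(t,\gamma(t))$, composed with its adjoint, has the kernel
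$$\int_\Gamma e^{i\Phi}|d\zeta|,\qquad\Phi=(t-t')\omega(\zeta)+(\gamma(t)-\gamma(t'))\cdot\zeta.$$

On an arc we have $|\Phi'|\gtrsim|t-t'|$, because $|\dot\gamma|\ll\kappa$, and $|\Phi''|\lesssim|t-t'|$. One integration by parts bounds the kernel by $C\cro{t-t'}^{-1}$. On a horizontal segment, $h\sim M_i^2/M^2$, while the first component of $\dot\gamma$ is at most $C_0cM_i^2/M^2$ in modulus. So $\Phi'$ is monotone and $|\Phi'|\gtrsim|t-t'|M_i^2/M^2$. In both cases the kernel is $O(\cro{(t-t')M_i^2/M^2}^{-1})$, and Schur's test gives
$$\int_{-\ell}^0|Eg(t,\gamma(t))|^2dt\lessapprox M^2/M_i^2.$$
The paths that meet $q$ during $[-\ell,0]$ have $\nu_0$-measure $O(\m_0)$. So on this interval $\|1_qV_iEg\|_{L^2_{tz}}\lessapprox\m_0^{1/2}M/M_i$, while $\|\psi_q\|_{L^2_{tz}}\lesssim(\ell\m_i)^{1/2}$. Duality and \eqref{coupl} give the claim.

\smallskip\noindent\textit{Step 8: summation.} We group $0,v_1,v_2,v_3$ in two separated pairs. By \eqref{sums},
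$$\sum_{I,q}(\m_0\m_1\m_2\m_3)^{1/2}\lesssim\frac R\ell\,\theta^{1/2}a.$$
If $\ell\ge R_*$, we use \eqref{c2} and the second bound in \eqref{Fi}. If $\ell<R_*$, we use \eqref{c0} and the first bound, noting that $rR_*N_i/N\lesssim\theta^{-1/2}$ by \eqref{coupl}. In both cases
$$|\Sigma_\ell-\Sigma_{2\ell}|\lessapprox r^{-1/2}\ell^{1/2}a.$$

For $\Sigma_{\ell_0}$ we repeat Step 6 with $R=\ell_0$, cutting $\phi_1(t_I)$ instead of $\psi$. We apply \eqref{c1}. Then we apply \eqref{sums} to a separated pair of waves and to the remaining one. This gives
$$|\Sigma_{\ell_0}|\lessapprox r^{-1/2}\ell_0^{1/4}\sum_{I,q}(\m_1\m_2\m_3)^{1/2}\lesssim r^{-1/2}\ell_0^{1/4}(T/\ell_0)^{1/2}.$$
By \eqref{tele},
$$|\J|\lessapprox r^{-1/2}\big(T^{1/2}\ell_0^{-1/4}+\ell_0^{1/2}a\big).$$
The choice $\ell_0\sim(T^{1/2}/a)^{4/3}\in[T^{5/6},T]$ gives the first bound in \eqref{goal}. If $\D$ is thin, $\ell_0^{-1/4}$ improves to $\ell_0^{-1/2}$. We then take $\ell_0\sim T^{1/2}/a\in[T^{5/8},T^{3/4}]$ and obtain $r^{-1/2}T^{1/4}a^{1/2}\le r^{-1/2}T^{3/16}$, which gives the second bound.
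\end{proof}

\begin{remark}\label{flex}
Proposition \ref{tri} is uniform in the potentials, hence invariant under separate translations of the $u_j$. So each $u_j$ may be convolved with an $L^1$ kernel. Also, one factor may be taken in $X^{1-b}$, at the cost of $M^{40(2b-1)}$. Indeed, its part with $|n|\le M^{40}$ has $X^b$ norm $O(M^{40(2b-1)})$. The rest has $L^2_{tz}$ norm $O(M^{-10})$ and contributes $O(M^{-6})$ by Bernstein's inequality.
\end{remark}

\section{Nonlinear estimates}\label{sec-nl}
Let $s=s_\alpha+\eta$ with $0<\eta\le\frac1{100}$, and with $s<0$ if $s_\alpha<0$. We fix $b$ such that $40(2b-1)\le\eta/4$. Using $N^\alpha=\theta M^2$ and $s_\alpha>-\frac18$, we find
\begin{equation}\label{gain}
\theta^{1/4}N^{\alpha s_\alpha}\le\theta^{1/8}M^{-2\eta}\min(N^{\alpha s},M^{2s}).
\end{equation}
For real $u\in C^1([0,1];H^\infty)$ we set
$$\|u\|_{Y^{s'}}^2=\sum_kM_k^{4s'}\|P_ku\|_{X_k^b[\Pi_ku]}^2,$$
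where $X_k^b[V]$ is defined by the same formula for any bounded real $V$. This quantity controls the $L^\infty_tE^{s'}$ norm. It is finite and depends continuously on $u$. Indeed, each $S^{-1}P_ku\in C^1_tL^2$ depends continuously on $u$, and its norm decays rapidly in $M_k$, locally uniformly in $u$.

\begin{lemma}\label{adm}
There is $\eps_0>0$ such that all the $\Pi_ku$ are admissible if $\|u\|_{Y^s}\le\eps_0$.
\end{lemma}
\begin{proof}
Bernstein's inequality gives $|\Pi_ku|\lesssim\eps_0M_k^{7/4}$, so the $\Pi_ku$ are potentials. If $\Pi_kP_j\ne0$, then $N_j\le CcN_k$ and $M_j^2\le CcM_k^2$ with $C$ absolute. Hence $\nabla\omega^\flat(\zeta_j)+\mathcal E_j\subset\mathcal E_k$. By Lemma \ref{transp},
$$\|\Pi_ku\|_{\T(\mathcal E_k)}\lesssim\eps_0\sum_{M_j\le M_k}M_j^{-2s}\lesssim\eps_0M_k^{2\beta}.\qedhere$$
\end{proof}

\begin{proposition}\label{nl}
Let $u,u'\in C([0,1];H^\infty)$ solve \eqref{bozk}, with $\|u\|_{Y^s},\|u'\|_{Y^s}\le\eps_0$. Then for $s'\ge s$,
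\begin{equation}\label{nl1}
\|P_ku\|_{X_k^b[\Pi_ku]}\lesssim\|P_ku(0)\|+M_k^{-2s'-\eta}\|u\|_{Y^s}\|u\|_{Y^{s'}}.
\end{equation}
Let $w=u-u'$, $U=\frac12(u+u')$ and $w_k=\varrho_k^{-1}\|P_kw\|_{X_k^b[\Pi_kU]}$. Then
\begin{equation}\label{nl2}
w_k\lesssim\varrho_k^{-1}\|P_kw(0)\|+M_k^{-\eta}(\|u\|_{Y^s}+\|u'\|_{Y^s})\sup_lw_l.
\end{equation}
\end{proposition}
\begin{proof}
Put $C_k(V,f)=[P_k\partial_x,V]f-\frac12V_xP_kf$. For $V=\Pi_ku$ or $\Pi_kU$ we have $P_k(V^2)=0$ and $A_k^VP_kf=V\partial_xP_kf+\frac12V_xP_kf$. Therefore
\begin{align*}
(\partial_t-i\omega(D)-A_k^{\Pi_ku})P_ku&=C_k(\Pi_ku,u)+\tfrac12P_k\partial_x\big((u-\Pi_ku)^2\big),\\
(\partial_t-i\omega(D)-A_k^{\Pi_kU})P_kw&=C_k(\Pi_kU,w)+P_k\partial_x\big((U-\Pi_kU)w\big).
\end{align*}
The potential $\Pi_kU$ is admissible, as the mean of two admissible ones.

We apply Lemma \ref{lin}. In each quadratic term we cut the first factor into pieces $P_ju$ or $P_ju'$, and the second into pieces $P_lu$ or $P_lw$. Each piece is measured in the space of its own potential. For each triple $(j,l,k)$ we insert $\sum_r\Delta_r$ on the cell closest to the origin, and we use Proposition \ref{tri} and Remark \ref{flex}. The number of terms with a given dyadic size of $M$ is at most a power of $\log(2M)$. So it suffices to gain $M^{-2\eta}$ in each term. In the bounds below we omit the norms of the three factors and a loss $M^{\eta/2}$.

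\smallskip\noindent\textit{The commutators.} Here $N_l\sim N_k\sim N$ and $M_l\sim M_k\sim M$, so the weights of the cells $l$ and $k$ are comparable. The multiplier $\Delta_r$ falls on the cell $j$, and $r\le r_0$. If $K$ is the kernel of $P_k\partial_x$, then
$$[P_k\partial_x,V]f(z)=-\int\!\!\int_0^1K(z')\,z'\cdot\nabla V(z-\tau z')f(z-z')\,d\tau\,dz'.$$
We have $\|xK\|_{L^1}\lesssim1$ and $\|yK\|_{L^1}\lesssim N/M$. On the range of $\Delta_r$, the operators $N^{-1}\partial_x$ and $M^{-1}\partial_y$ have kernels of $L^1$ norm $O(r)$. So each term is bounded by $r$ times the right-hand side of \eqref{tri0} or \eqref{tri1}.

If $N_j>c_0rN/4$, then \eqref{gain} and $\alpha s\le\frac12$ give the bound
$$(N_j/N)^{1/2}M^{-2\eta}\min(N^{\alpha s},M^{2s})\le M^{-2\eta}M_j^{2s}.$$
Otherwise $r\lesssim M_j/M$. Since $-\frac14\le\sigma_\alpha\le\frac14$, \eqref{tri1} gives
$$(M_j/M)^{1/2}M^{2\sigma_\alpha-1/48}\le M^{-2\eta}M_j^{2s}.$$
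The factor $M_j^{2s}$ is absorbed by the $Y^s$ norm.

\smallskip\noindent\textit{The remaining terms.} If $\Delta_r$ falls on one of the two inputs and $r\ll c$, then $N\gg1/c$, and the other two cells have parameters comparable to $(N,M)$. In that case $\Pi_k\Delta_r=\Delta_r$. Hence $r\gtrsim1$ whenever $\Delta_r$ falls on a factor that carries $1-\Pi_k$. In all cases, the cell $j$ of such a factor has $N_j\sim N$ or $M_j\sim M$. Thus $N^{\alpha/2}\lesssim M_j\le M$, and the minimum in \eqref{gain} is $O(M_j^{2s})$.

We move $\partial_x$ to the test function. Relative to \eqref{tri0} it gives a factor $N_k/N$, or $\min(r,N_k/N)$ if $\Delta_r$ falls on the test function. Hence each term is bounded by
\begin{equation}\label{term}
(N_k/N)^{1/2}\theta^{1/8}M^{-2\eta}M_j^{2s}.
\end{equation}
The only exception occurs when $\Delta_r$ falls on $P_lw$ and $r\ll c$. Then $r^{-1/2}$ replaces $(N_k/N)^{1/2}$.

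For \eqref{nl1} we may assume by symmetry that $M_l\ge M_j$, so that $M_l\sim M$. Since $\theta(N_k/N)^\alpha\le M_k^2/M^2$ and $s'>-\frac18$,
$$(N_k/N)^{1/2}\theta^{1/8}M^{-2s'}\le(M_k/M)^{1/4}M^{-2s'}\le M_k^{-2s'}.$$
This proves \eqref{nl1}.

For \eqref{nl2} we must multiply \eqref{term} by $\varrho_l/\varrho_k$. Since $M^{1/4}\le\theta^{-1/8}N^{1/4}$, this ratio is $O(\theta^{-1/8}(N/N_k)^{1/2})$, as required. In the exceptional case $rN\ge1$ and $\varrho_k\gtrsim N^{1/2}$, so
$$\varrho_l\lesssim(rN)^{1/2}+(rM)^{1/4}\lesssim\theta^{-1/8}(rN)^{1/2}\lesssim\theta^{-1/8}r^{1/2}\varrho_k.$$
This is again what is required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}
We start from the classical theory, see \cite[Theorem 7.1]{RV}. Data in $H^\infty$ give a unique solution in $C_tH^\infty$, on a time interval that depends only on the $E^3$ norm, and this solution depends continuously on the data.

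Because the theorem includes the statement for $s'>s$, it suffices to prove it for the index $s$ of Section \ref{sec-nl}. This index is subcritical. By \eqref{scal} and the symmetry $(t,x)\mapsto(-t,-x)$, we may work on $[0,1]$ and assume that $B$ has a small radius $\eps$.

\subsection{A priori estimates for smooth solutions}
Let $u_0\in B\cap H^\infty$, and for $0\le\tau\le1$ let $u^\tau$ be the solution with data $\tau u_0$. Suppose that $u^\tau$ exists on $[0,1]$ and $\|u^\tau\|_{Y^s}\le\eps_0$. Then \eqref{nl1} gives
\begin{gather}
\|u^\tau\|_{Y^s}\le C_1\eps+C_1\|u^\tau\|_{Y^s}^2,\label{ap1}\\
\|u^\tau\|_{Y^{s'+\eta/4}}\lesssim_{s'}\|u_0\|_{E^{s'+\eta/4}}+\|u^\tau\|_{Y^{s'}},\qquad s'\ge s.\label{ap2}
\end{gather}
Consider the set of $\tau$ for which $u^\tau$ exists on $[0,1]$ and $\|u^\tau\|_{Y^s}\le2C_1\eps$. It contains $0$. For small $\eps$ it is open, by \eqref{ap1} and continuity. It is closed, because iterating \eqref{ap2} bounds all Sobolev norms uniformly on this set. So it contains $1$.

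Thus $u=u^1$ exists on $[0,1]$ and $\|u\|_{Y^s}\le2C_1\eps$. The same iteration gives $\|u\|_{Y^{s'}}\lesssim\|u_0\|_{E^{s'}}$ for $s'\ge s$. By \eqref{nl1},
\begin{equation}\label{tail}
\sup_{0\le t\le1}\|P_ku(t)\|\lesssim\|P_ku_0\|+M_k^{-2s'-\eta}\|u_0\|_{E^{s'}}.
\end{equation}

\subsection{Lipschitz bounds in $Z$}
For two such solutions the sequence $(w_k)$ of Proposition \ref{nl} is in $\ell^2$. We take the $\ell^2$ norm in \eqref{nl2} and absorb the last term, since $\eps$ is small. This proves \eqref{lip} for smooth data.

\subsection{Existence and continuity of the flow map}
Let $s'\ge s$, and let $u_{0,n}\in B\cap H^\infty$ converge to $u_0$ in $E^{s'}$. By \eqref{lip}, each sequence $(P_ku_n)_n$ is Cauchy in $C([0,1];L^2)$. By \eqref{tail}, the high frequency tails of $u_n$ are small in $C([0,1];E^{s'})$, uniformly in $n$. So $u_n$ converges in $C([0,1];E^{s'})$, and the limit depends only on $u_0$. The bounds \eqref{lip} and \eqref{tail} pass to the limit. The same argument then applies to any convergent sequence in $B\cap E^{s'}$, which proves continuity. The extension is unique because $B\cap H^\infty$ is dense in $B$. \qed

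\subsection{Proof of Corollary \ref{glob}}
Bernstein's inequality and interpolation give
$$\|u\|_{L^3}^3\lesssim\|u\|_{E^{3/10}}^3\le\|u\|_{E^0}^{6/5}\|u\|_{E^{1/2}}^{9/5}.$$
Since $\frac95<2$, the conservation of $\mathcal M$ and $\mathcal H$ bounds smooth solutions in $E^{1/2}$, uniformly in time, in terms of $\|u_0\|_{E^{1/2}}$. So Theorem \ref{main}, with $s=\frac12$ and any $s'\ge\frac12$, can be iterated with a fixed time step. For $\alpha>\frac32$ we argue in the same way with $s=0$, using only $\mathcal M$. \qed

\section{Appendix}
We prove Theorem \ref{ill}. The idea is that a small wave, concentrated on a slab adapted to a degenerate resonance, amplifies two other waves exponentially.

Take $\theta=1$, $3m^2=\alpha+1$, $\zeta_1=(0,-2m)$, $\zeta_2=(1,m)$ and $\zeta_0=\zeta_1+\zeta_2$. By the proof of Lemma \ref{deg}, the triple $(\zeta_1,\zeta_2,-\zeta_0)$ satisfies $\Omega=D=0$ and \eqref{indep}. Moreover
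\begin{equation}\label{nonres}
\omega(\zeta_0+\zeta_j)-\omega(\zeta_0)-\omega(\zeta_j)\ne0,\qquad j=0,1,2,
\end{equation}
the three values being $2^{\alpha+1}-2+6m^2$, $8m^2$ and $2^{\alpha+1}-2-2m^2$. By the implicit function theorem we can move the triple slightly so that $\xi_1>0$, while $\Omega=D=0$ and \eqref{nonres} still hold. There is then a unit vector $n$ such that $n\cdot\nabla\omega(\zeta_j)=c_*$ does not depend on $j$.

Let $\varphi_0\ne0$ be real with $\hat\varphi_0\in C_0^\infty$. For small $\eta>0$ and large $T$ put
$$\varphi=\varphi_0\big(T^{-1-\eta}z\cdot n^\perp,\ T^{-1/2-\eta}(z\cdot n+c_*t)\big),\qquad\Theta_j=\zeta_j\cdot z+t\omega(\zeta_j).$$
Set $g=\sqrt{\xi_1\xi_2}$. For $0\le\delta\le1$ let
$$a_0=\varphi,\qquad a_1=\delta\varphi\cosh(g\varphi t/T),\qquad a_2=i\delta\sqrt{\xi_2/\xi_1}\,\varphi\sinh(g\varphi t/T).$$
Fix $K\ge1$ and consider $0\le t\le KT$. The constants $C_K$ below do not depend on $T$ or $\delta$. The operators $\partial_t-\nabla\omega(\zeta_j)\cdot\nabla$ and $\nabla^2$ gain $T^{-1-\eta}$ on $\varphi$. So, up to errors of $L^2$ norm $C_KT^{-1-\eta}\|\varphi\|$, the function $(\partial_t-i\omega(D))(a_je^{i\Theta_j})$ equals
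$$0,\qquad T^{-1}i\xi_1a_0\bar a_2e^{i\Theta_1},\qquad T^{-1}i\xi_2a_0\bar a_1e^{i\Theta_2}$$
for $j=0,1,2$ respectively.

Insert $2T^{-1}\operatorname{Re}\sum_ja_je^{i\Theta_j}$ in \eqref{bozk}. Since $\Theta_0=\Theta_1+\Theta_2$, the terms with phases $\pm\Theta_1,\pm\Theta_2$ cancel to leading order. The term $\partial_x(a_0^2)$ gains $T^{-1/2}$. The terms quadratic in $(a_1,a_2)$ carry a factor $\delta^2$. The other terms have the phases $\pm(\Theta_0+\Theta_j)$. By \eqref{nonres} we can remove them, to leading order, by adding constant multiples of $T^{-2}a_0a_je^{i(\Theta_0+\Theta_j)}$ and their conjugates. We obtain a real function $U_\delta$ with $|\partial_xU_\delta|\le C_K/T$, which solves \eqref{bozk} up to an error of $L^2$ norm $C_K(\delta^2+T^{-\eta})T^{-2}\|\varphi\|$.

Let $u^\delta$ be the solution with data $2T^{-1}\varphi(\cos\Theta_0+\delta\cos\Theta_1)|_{t=0}$. Apply \eqref{scal} with $\lambda^{1+1/\alpha}=T^{1+\eta}$. The time $KT$ becomes $KT^{-\eta}$. Since $\|\varphi\|\sim T^{3/4+\eta}$, the rescaled data have $E^s$ norm
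$$O(\lambda^{s+\frac34-\frac1{2\alpha}}T^{-\frac14+\eta})=O(\lambda^{s-\sigma_\alpha}T^{5\eta/4}).$$
This tends to $0$ if $s<\sigma_\alpha$ and $\eta$ is small.

Suppose that $B,T_0,C$ as in the theorem exist. For large $T$, $u^\delta$ is then smooth on $[0,KT]$. The $L^2$ energy estimate for $u^\delta-U_\delta$ involves only $\|\partial_xU_\delta\|_{L^\infty}$, and it gives
$$\|(u^\delta-U_\delta)(KT)\|\le C_K(\delta^2+T^{-\eta})T^{-1}\|\varphi\|.$$
Let $P$ be the Fourier projection on two small fixed discs around $\pm\zeta_1$. For large $T$ the spectrum of $(u^\delta-u^0)(0)$ lies in these discs, and for $\delta>0$
$$\liminf_{T\to\infty}\frac{\|P(u^\delta-u^0)(KT)\|}{\|(u^\delta-u^0)(0)\|}\ge\frac{\|\varphi_0\cosh(gK\varphi_0)\|}{\|\varphi_0\|}-C_K\delta.$$
On the rescaled discs the weight of $Z$, like that of $E^{s'}$, is comparable to a constant. So \eqref{lip} bounds the left-hand side independently of $K$ and $\delta$. Taking $K$ large and then $\delta$ small gives a contradiction. \qed

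\end{document}
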